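# On the mean square of the lattice point error term for algebraic ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P(R)$ be the error term in the lattice point problem for a $d$-dimensional ellipsoid centred at the origin. For $d=4,5$ we determine all diagonal ellipsoids with algebraic coefficients for which $P(R)$ has the least possible order $R^{(d-1)/2}$ in mean square. For these ellipsoids we prove an asymptotic formula for $\int_0^TP^2(R)\,dR$ with a power saving, and we show that $R^{-(d-1)/2}P(R)$ has a limiting distribution. The same conclusions are obtained for explicit ellipsoids in the dimensions $6\le d\le 11$ and $d=16,17,18$.

## 1. Introduction and main results

### 1.1. Notations

Let $Q$ be a positive definite real symmetric $d\times d$ matrix, and write $Q[m]=m^TQm$. Define
$$P(R):=\#\{m\in\mathbb Z^d:Q[m]\le R^2\}-\frac{\pi^{d/2}R^d}{\Gamma(d/2+1)\sqrt{\det Q}},\qquad F(R):=R^{-(d-1)/2}P(R).$$
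The letter $\nu$ runs over the distinct values of $\sqrt{Q^{-1}[m]}$ with $m\in\mathbb Z^d\setminus\{0\}$, and $r(\nu)$ is the number of $m$ giving the value $\nu$. Put
$$\alpha(\nu):=\frac{r(\nu)\,\nu^{-(d+1)/2}}{\pi\sqrt{\det Q}},\qquad \sigma^2:=\frac12\sum_\nu\alpha^2(\nu),\qquad \varphi:=\frac{(d+1)\pi}4,$$
$$F^{(K)}(R):=\sum_{\nu\le K}\alpha(\nu)\cos(2\pi\nu R-\varphi).$$

For $\operatorname{Im}z>0$, $L\ge1$ and $\tau\ge1/2$, define
$$\theta_Q(z):=\sum_{m\in\mathbb Z^d}e^{\pi izQ[m]},\qquad \Theta_Q(t,L):=\sup_{y\ge L^{-2}}|\theta_Q(t+iy)|,$$
$$M_Q(\tau,L):=\frac1{\tau L^d}\int_\tau^{2\tau}\Theta_Q^2(t,L)\,dt.$$

Linear independence is always over $\mathbb Q$. Two nonzero numbers are *commensurable* if their ratio is rational. The number $\varepsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $Q$ and $\varepsilon$.

### 1.2. Introduction

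For the circle, Cramér [5] found an asymptotic formula for the mean square of $P(R)$, and Heath-Brown [8] proved that $F(R)$ has a limiting distribution. Bleher [1] extended both results to planar ovals. We say that $Q$ has the *Cramér property* if the analogues of these results hold, namely:

**(C1)** $\sigma^2<\infty$, and for some $\delta>0$,
$$\int_0^TP^2(R)\,dR=\frac{\sigma^2}{d}\,T^d+O(T^{d-\delta}).\tag{1.1}$$

**(C2)** $\displaystyle\lim_{K\to\infty}\limsup_{T\to\infty}\frac1T\int_1^T|F(R)-F^{(K)}(R)|^2dR=0$.

**(C3)** If $R$ is uniformly distributed on $[1,T]$, then $F(R)$ converges in distribution, as $T\to\infty$, to a law with mean $0$ and variance $\sigma^2$.

In higher dimensions the answer depends on the arithmetic of $Q$. Jarník [10] proved that the integral in (1.1) is always $\gg T^d$. He also proved that for almost all diagonal $Q$ it exceeds $T^d$ by at most a power of $\log T$. On the other hand, it has order $T^3\log T$ for the sphere in $\mathbb R^3$, and order $T^{2d-3}$ for rational forms with $d\ge4$ (see [11]).

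Götze conjectured that $(d-1)/2$ is the true exponent of $P(R)$ for generic $Q$. Kelmer [13] supported this by mean square bounds over families of lattices. Results of this metric kind give no information about a prescribed form.

For a prescribed form with $d\ge4$, the general upper bound for the integral is $O(T^{2d-3})$, by Iosevich, Sawyer and Seeger [9]. For irrational forms with $d\ge5$, Götze [6] proved $P(R)=o(R^{d-2})$. Buterus, Götze, Hille and Margulis [4] obtained a power saving under a Diophantine condition. These bounds are far from (1.1).

If the *centre* of a ball or of a rational ellipsoid is moved to a Diophantine point, the variance at the scale $R^{(d-1)/2}$ is known. We refer to Bleher and Bourgain [2], Kang and Sobolev [12], and Han, Kang, Kim and Lim [7]. Their arguments depend on the irrationality of the centre. As far as we know, (1.1) has not been established for any given ellipsoid centred at the origin in any dimension $d\ge4$.

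### 1.3. New results for diagonal forms

We settle the problem for all algebraic diagonal forms in four and five variables.

**Theorem 1.** *Let $d\in\{4,5\}$ and $Q[x]=a_1x_1^2+\dots+a_dx_d^2$, where the $a_i$ are positive algebraic numbers. Consider the condition*
$$\dim_{\mathbb Q}\sum_{i\in I}\mathbb Q\,a_i^{-1}\ \ge\ \frac{\#I}2\qquad\text{for every }I\subset\{1,\dots,d\}.\tag{1.2}$$
*If (1.2) holds, then $Q$ has the Cramér property. If (1.2) fails, then*
$$\lim_{T\to\infty}T^{-d}\int_0^TP^2(R)\,dR=\infty.\tag{1.3}$$

**Remark 1.1.** For $d=4$, condition (1.2) says that no three coefficients are commensurable. For $d=5$ it says in addition that three of the numbers $a_i^{-1}$ are linearly independent. For example, (1.1) holds for
$$x_1^2+x_2^2+\sqrt2\,(x_3^2+x_4^2)\qquad\text{and}\qquad x_1^2+x_2^2+\sqrt2\,(x_3^2+x_4^2)+\sqrt3\,x_5^2 .$$

**Remark 1.2.** Our proof that the failure of (1.2) implies (1.3) is valid for every $d$. We do not know whether (1.2) is sufficient for $d\ge6$.

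### 1.4. Results in higher dimensions

A *block of type $(k,n)$* is one of the following forms in $k$ variables, depending linearly on $n$ parameters $a=(a_0,\dots,a_{n-1})$.

* Type $(1,1)$: the form $a_0x^2$.
* Type $(2,2)$: the form $(a_0+a_1)x_1^2+(a_0-a_1)x_2^2$.
* Type $(2\ell,\ell+2)$ with $\ell=1,2,4,8$: the form
$$(a_0+a_1)|x|^2+(a_0-a_1)|x'|^2+2\,(ux)\cdot x',\qquad x,x'\in\mathbb R^\ell,\quad u=(a_2,\dots,a_{\ell+1}).$$
Here $ux$ is the real, complex, quaternion or octonion product in the standard basis, and the dot is the scalar product.

Thus type $(2,3)$ is the general binary form. A block is *admissible* if it is positive definite and its parameters are algebraic and linearly independent.

**Theorem 2.** *Let $Q=Q_0\oplus\dots\oplus Q_J$, where $Q_j$ is an admissible block of type $(k_j,n_j)$, and put $S=\sum_jk_j/n_j$. Suppose that one of the following holds:*

1. *$S<2+1/n_0$;*
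2. *$S=2+1/n_0$ and $J\ge1$, the $n_0+n_1$ parameters of $Q_0,Q_1$ are linearly independent, and so are those of $Q_0^{-1},Q_1^{-1}$.*

*Then $Q$ has the Cramér property.*

**Remark 1.3.** Give a block with $n\ge2$ the parameters $(11,\sqrt2,\sqrt3,\sqrt5,\dots)$, using the first $n-1$ primes. Give a block of type $(1,1)$ the parameter $\sqrt5$. Then Theorem 2 applies to the following forms, where $Q_0$ is listed first.

| $d$ | types | $S$ |
|---|---|---|
| 6 | $(2,3),(2,3),(2,3)$ | $2$ |
| 7 | $(1,1),(2,3),(4,4)$ | $8/3$ |
| 8 | $(8,6)$ | $4/3$ |
| 9 | $(1,1),(8,6)$ | $7/3$ |
| 10 | $(2,3),(8,6)$ | $2$ |
| 11 | $(1,1),(2,3),(8,6)$ | $3$ |
| 16 | $(16,10)$ | $8/5$ |
| 17 | $(1,1),(16,10)$ | $13/5$ |
| 18 | $(2,3),(16,10)$ | $34/15$ |

We obtain no examples for $12\le d\le15$ or $d\ge19$. The implied constants are ineffective, since we use Schmidt's theorem.

The proof has two parts. We truncate the Bessel series of $P(R)$ at a small power of $T$, and evaluate the truncated series by an algebraic lower bound for the gaps between its frequencies. This device was used for the divisor problem by Tsang [16] and Zhai [17].

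The main difficulty is the tail. Following Jarník [10, 11], we express its mean square by theta functions. We then show that the large values of the theta function of a block come from integer points close to a line. Such points can be counted sharply by Schmidt's theorem.

## 2. Some preliminary lemmas

**Lemma 2.1.** *Let $a\in\mathbb R^n$ have algebraic, linearly independent coordinates. For $H\ge1$ and $\Delta>0$,*
$$\#\{b\in\mathbb Z^n\setminus\{0\}:|b|\le H,\ \operatorname{dist}(b,\mathbb Ra)\le\Delta\}\ll H^{1+\varepsilon}\Delta^{n-1}.$$

*Proof.* The case $n=1$ is trivial. For $n\ge2$, Schmidt's theorem [15] states that
$$\max_{1\le i<n}\|qa_i/a_0\|\gg q^{-1/(n-1)-\varepsilon}$$
for all integers $q\ge1$, where $\|\cdot\|$ is the distance to the nearest integer. Hence $|b|^{1+\varepsilon}\operatorname{dist}(b,\mathbb Ra)^{n-1}\gg1$ for all nonzero $b\in\mathbb Z^n$.

Let $\lambda$ be the first minimum of the symmetric convex body in the statement. We may assume $\lambda\le1$. Then $\lambda^nH^{1+\varepsilon}\Delta^{n-1}\gg1$. By packing, the body contains at most $(1+2/\lambda)^n$ lattice points. ∎

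Fix a type $(k,n)$. Let $E(a)$ be the matrix of the block with parameters $a$, and extend $E$ linearly to $\mathbb C^n$. Put
$$\langle a,b\rangle=a_0b_0-\sum_{i\ge1}a_ib_i,\qquad N(a)=\langle a,a\rangle,\qquad a^*=(a_0,-a_1,\dots,-a_{n-1}).$$
Since $|ux|=|u||x|$, we have
$$E(a^*)E(a)=N(a)I.\tag{2.1}$$
The matrix $E(a)$ is positive definite exactly on the cone $\mathcal C=\{a\in\mathbb R^n:a_0>0,\ N(a)>0\}$, and there $\det E(a)=N(a)^{k/2}$. By (2.1), the inverse of an admissible block is an admissible block of the same type.

Let $\mathcal D=\mathbb R^n+i\mathcal C$. Let $\mathcal V$ be the set of nonzero $v=(c,b,q)\in\mathbb Z\times\mathbb Z^n\times\mathbb Z$ with $N(b)=cq$, and put
$$p_v(w)=cN(w)-2\langle b,w\rangle+q.$$
For $Z$ in the Siegel upper half-space of degree $k$, let $\vartheta(Z)=\sum_{m\in\mathbb Z^k}e^{\pi iZ[m]}$.

**Lemma 2.2.** *Uniformly for $w\in\mathcal D$,*
$$|\vartheta(E(w))|\ll\sup_{v\in\mathcal V}|p_v(w)|^{-k/4}.$$

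For $n\le2$, which is all that Theorem 1 needs, this is the classical estimate for Jacobi's theta function. In general we use Satake's embedding of $\mathcal D$ in the Siegel half-space [14].

*Proof.* The form $f(c,b,q)=N(b)-cq$ has signature $(2,n)$. Let $(\cdot,\cdot)$ be its polar form, with $(v,v)=2f(v)$, and let $G=\operatorname{Spin}(f)$. Put $\omega(w)=(1,w,N(w))$. The connected group $G(\mathbb R)$ acts transitively on $\mathcal D$ through its action on the isotropic lines $\mathbb C\,\omega(w)$. We have
$$(\omega(w),v)=-p_v(w),\qquad(\omega(w),\overline{\omega(w)})=4N(\operatorname{Im}w).\tag{2.2}$$

*The embedding.* Polarizing (2.1) gives
$$E(w)E(b)E(w)=E\big(2\langle w,b^*\rangle w-N(w)b^*\big).$$
So for $b\in\mathbb Q^n$ the vector fields $Z\mapsto E(b)$ and $Z\mapsto ZE(b)Z$, which belong to $\mathfrak{sp}_{2k}(\mathbb Q)$, are tangent to $E(\mathcal D)$. They restrict to the translations and the special conformal fields on $\mathcal D$, and these generate $\mathfrak{so}(f)$.

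Thus restriction maps a subalgebra of $\mathfrak{sp}_{2k}(\mathbb Q)$ onto the semisimple algebra $\mathfrak{so}(f)$. By Levi's theorem this map has a section. As $G$ is simply connected, the section integrates to a homomorphism $G\to \mathrm{Sp}_{2k}$ defined over $\mathbb Q$, for which $E$ is equivariant.

*Modularity.* The function $\vartheta^8$ is a Siegel modular form of weight $4$ for a congruence subgroup. Hence $\Phi(Z)=(\det\operatorname{Im}Z)^{1/4}|\vartheta(Z)|$ is invariant under that subgroup. For fixed $g\in \mathrm{Sp}_{2k}(\mathbb Q)$ and $\eta>0$, the Fourier expansion at the corresponding cusp gives
$$\Phi(gZ)\ll(\det\operatorname{Im}Z)^{1/4}\qquad(\operatorname{Im}Z\ge\eta I).\tag{2.3}$$
Choose an arithmetic subgroup $\Gamma\subset G(\mathbb Q)$ which preserves $\mathbb Z^{n+2}$ and $\Phi\circ E$.

*Reduction.* By reduction theory [3, §§13, 15], $\mathcal D=\Gamma\,\Xi\,\mathfrak S$, where $\Xi\subset G(\mathbb Q)$ is finite and $\mathfrak S$ is a Siegel domain. We take $\mathfrak S$ relative to a minimal rational parabolic subgroup fixing the line through $v_\infty=(0,0,1)$.

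On $\mathfrak S$ we have $\operatorname{Im}E(w)\ge\eta I$ for some $\eta>0$. To see this, start from the base point $E(w)=iI$. The split torus multiplies $w_0\pm w_1$ (or $w_0$, if $n=1$) by values of positive roots, which are bounded below on a Siegel set. The remaining compact factor acts by affine maps whose linear parts form a compact set of automorphisms of $\mathcal C$.

Now write $w=hw'$ with $h\in\Gamma\,\Xi$ and $w'\in\mathfrak S$. Then $h^{-1}\omega(w)=j\,\omega(w')$ for some scalar $j$. By (2.2),
$$j=p_{hv_\infty}(w),\qquad N(\operatorname{Im}w')=|j|^{-2}N(\operatorname{Im}w).$$
By (2.3), $\Phi(E(w))\ll N(\operatorname{Im}w')^{k/8}$, that is, $|\vartheta(E(w))|\ll|j|^{-k/4}$. Since $\Xi$ is finite, a fixed integer multiple of $hv_\infty$ lies in $\mathcal V$. ∎

**Lemma 2.3.** *If $Q$ has algebraic entries, there is a constant $B>0$ such that $|\nu-\nu'|\gg(\nu+\nu')^{-B}$ whenever $\nu\ne\nu'$.*

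*Proof.* A fixed integer multiple of $\nu^2-\nu'^2$ is a nonzero algebraic integer in a fixed number field. Its conjugates are $O((\nu+\nu')^2)$, and its norm is at least $1$ in absolute value. ∎

## 3. On the mean value $M_Q(\tau,L)$

Throughout this section $\tau\ge1/2$, $L\ge1$ and $y=L^{-2}$. Let $E(a)$ be an admissible block of type $(k,n)$, and put
$$A(t):=\sup_{v\in\mathcal V}\frac{y}{|p_v((t+iy)a)|}.$$

For $v=(c,b,q)\in\mathcal V$ write $b=\beta a+b^\perp$ with $\langle a,b^\perp\rangle=0$. The form $N$ is negative definite on $a^\perp$. Hence $N(b^\perp)=-\rho^2N(a)$, where $\rho\ge0$ and $\rho\asymp|b^\perp|$. The relation $N(b)=cq$ gives
$$p_v(za)=\begin{cases}c^{-1}N(a)(cz-\beta-\rho)(cz-\beta+\rho),&c\ne0,\\ q-2N(a)\beta z,\quad\text{with }|\beta|=\rho,&c=0.\end{cases}\tag{3.1}$$
All zeros of this polynomial are real, so $|p_v(za)|$ is a nondecreasing function of $\operatorname{Im}z$. Lemma 2.2 therefore gives
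$$\Theta^2_{E(a)}(t,L)\ll L^kA(t)^{k/2}.\tag{3.2}$$

**Lemma 3.1.** *Let $\mathcal E(U)=\{t\in[\tau,2\tau]:A(t)>U\}$. There is a constant $U_*\ge2$, depending only on the blocks involved, such that the following hold for $U,U'\ge U_*$.*

(a) *If $\mathcal E(U)$ is not empty, then $U\ll L^2$ and $U^n\ll(\tau L^2)^{1+\varepsilon}$.*

(b) $\operatorname{meas}\mathcal E(U)\ll\tau(\tau L)^\varepsilon U^{-n}$.

(c) *Let $\mathcal E'$ be defined in the same way for a second admissible block, with parameters $a'\in\mathbb R^{n'}$. If the coordinates of $(a,a')$ are linearly independent, then*
$$\operatorname{meas}\big(\mathcal E(U)\cap\mathcal E'(U')\big)\ll\tau(\tau L)^\varepsilon\Big(\frac{L^2}{UU'}\Big)^{n+n'}.$$

*Proof.* Let $t\in\mathcal E(U)$ and $z=t+iy$. Choose $v$ with $|p_v(za)|<y/U$.

If $c=0$ and $b\ne0$, then $|\beta|\gg|b|\ge1$, so $|p_v(za)|\gg y$. If $c=0$ and $b=0$, then $|p_v(za)|\ge1\ge y$. Both cases are impossible when $U_*$ is large. Thus $c\neq0$.

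Both linear factors in (3.1) have modulus at least $|c|y$, and one of them has modulus $\gg|ct-\beta|+\rho+|c|y$. Hence $|ct-\beta|+\rho+|c|y\ll1/U$, and so
$$b=cta+O(1/U),\qquad1\le|c|\ll\frac1{yU}.\tag{3.3}$$
Since $|ct|\ge1/2$ and $U_*$ is large, it follows that $|b|\asymp|c|\tau$ and $N(b)>0$. Also, by (3.1), each fixed $v$ accounts for a set of $t$ of measure
$$\ll\Big(\frac y{|c|U}\Big)^{1/2}.\tag{3.4}$$

Suppose $C\le|c|<2C$, where $C$ is a power of $2$. By (3.3) and Lemma 2.1, there are $O((C\tau)^{1+\varepsilon}U^{1-n})$ possible vectors $b$. Together with $1\le C\ll L^2/U$, this proves (a).

Given $b$, the integer $c$ divides the nonzero integer $N(b)$, and then $q$ is determined. So each $b$ comes from $O((\tau L)^\varepsilon)$ vectors $v$. By (3.4), the present range of $c$ accounts for a measure
$$\ll(\tau L)^\varepsilon\,\tau U^{1-n}(Cy/U)^{1/2}\ll\tau(\tau L)^\varepsilon U^{-n}.$$
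Summing over $C$ proves (b).

For (c), let $v$ and $v'=(c',b',q')$ belong to the same $t$. Put $\Delta=1/(yUU')$. By (3.3),
$$(c'b,\,cb')=cc't\,(a,a')+O(\Delta).$$
Suppose $C\le|cc'|<2C$, so that $C\ll1/(y^2UU')$. By Lemma 2.1, the integer vector on the left has $O((C\tau)^{1+\varepsilon}\Delta^{n+n'-1})$ possible values. Each of $c,c'$ divides a nonzero coordinate of this vector, so each value comes from $O((\tau L)^\varepsilon)$ pairs $(v,v')$. Using the geometric mean of the two bounds (3.4), we get a measure
$$\ll(\tau L)^\varepsilon\,C\tau\,\Delta^{n+n'-1}\Big(\frac{y^2}{CUU'}\Big)^{1/4}\ll\tau(\tau L)^\varepsilon\Delta^{n+n'}.$$
Summing over $C$ proves (c). ∎

**Lemma 3.2.** *Let $Q=Q_0\oplus\dots\oplus Q_J$ be a sum of admissible blocks, and let $S=\sum_j k_j/n_j$.*

(a) *If $S\le2$, then $M_Q(\tau,L)\ll(\tau L)^\varepsilon$.*

(b) *Suppose that $S<2+1/n_0$, or that $S=2+1/n_0$, $J\ge1$ and the parameters of $Q_0,Q_1$ together are linearly independent. Then there is $\delta>0$ such that, for every $\varepsilon>0$,*
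$$M_Q(\tau,L)\ll\tau^\varepsilon L^{1-\delta}.$$

*Proof.* Trivially $M_Q\ll L^d$, so we may assume that $L$ is large. Let $A_j$ be the function $A$ of the block $Q_j$. Divide $[\tau,2\tau]$ into classes according to the conditions
$$U_j<\max(A_j(t),U_*)\le2U_j\qquad(0\le j\le J),$$
where each $U_j$ runs over $U_*/2,\,U_*,\,2U_*,\dots$. By Lemma 3.1(a) we have $U_j\ll L^2$, so there are $O(L^\varepsilon)$ classes.

Fix a class, and write its measure as $\tau(\tau L)^\varepsilon\mu$. Put $V_j=U_j^{n_j}$ and $V=\max_j V_j$. Then $\mu\ll1/V$. This follows from Lemma 3.1(b), and is trivial if $V$ is bounded. By (3.2), it suffices to estimate
$$X:=\mu\prod_jU_j^{k_j/2}.$$
We have $X\ll V^{S/2-1}$, which proves (a).

For (b), put $s_0=(k_0-1)/(2n_0)$ and $s_j=k_j/(2n_j)$ for $j\ge1$. Then
$$X=\mu\,U_0^{1/2}\prod_jV_j^{s_j},\qquad\sum_js_j=\frac12\Big(S-\frac1{n_0}\Big).$$
In the first case $\sum_j s_j\le1-\kappa$ for some $0<\kappa\le1/2$. Since $V\ge U_0$, we get $X\ll U_0^{1/2-\kappa}\ll L^{1-2\kappa}$.

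In the second case $\sum_j s_j=1$. Since $V_j\mu\ll1$ for every $j$, we get
$$X\ll U_0^{1/2}(V_1\mu)^{s_1}\ll U_0^{1/2}.$$
This is sufficient if $U_0\le L^{2-1/800}$. Suppose $U_0>L^{2-1/800}$, and recall that $n_j\le10$.

* If $U_1\le L^{1/20}$, then $V_1\mu\ll V_1/V_0\le L^{-1/2}$.
* If $U_1>L^{1/20}$, then Lemma 3.1(c) gives $V_1\mu\ll(L^2/U_0)^{n_0+n_1}U_1^{-n_0}\le L^{-1/40}$.

In both cases $X\ll L^{1-s_1/40}$. As $s_1>0$, this proves (b). ∎

## 4. A criterion for the Cramér property

In this section we prove the following lemma.

**Lemma 4.1.** *Let $Q$ have algebraic entries. Suppose that for some $0<\delta<1$, every $\varepsilon>0$, and all $\tau\ge1/2$, $L\ge1$,*
$$M_{Q^{-1}}(\tau,L)\ll\tau^\varepsilon L^{1-\delta},\tag{4.1}$$
$$M_Q(\tau,L)\ll(\tau L)^{1-\delta}.\tag{4.2}$$
*Then $Q$ has the Cramér property.*

Write $\theta_*=\theta_{Q^{-1}}$, and let $B$ be as in Lemma 2.3. Let $T$ be large, and define $Y$ and $\Lambda$ by
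$$Y^{2d+B}=T^{1/2},\qquad\Lambda^{d+3}=Y.$$
Put
$$P_Y(R):=\frac{R^{d/2}}{\sqrt{\det Q}}\sum_\nu r(\nu)\nu^{-d/2}e^{-\pi\nu^2/Y^2}J_{d/2}(2\pi\nu R),$$
$$F_Y(R):=\sum_\nu\alpha(\nu)e^{-\pi\nu^2/Y^2}\cos(2\pi\nu R-\varphi).$$
Since $J_{d/2}(x)=\sqrt{2/(\pi x)}\cos(x-\varphi)+O(x^{-3/2})$, we have
$$R^{-(d-1)/2}P_Y(R)=F_Y(R)+O(Y^d/T)\qquad(T\le R\le2T).\tag{4.3}$$

### 4.1. The mean square of the truncated series

We expand the square and apply Lemma 2.3 to the off-diagonal terms. This gives
$$\frac1\tau\int_\tau^{2\tau}|\theta_*(t+iL^{-2})|^2dt=1+\sum_\nu r^2(\nu)e^{-2\pi\nu^2/L^2}+O(L^{2d+B}/\tau).$$
Take $\tau=L^{2d+B}$. Then (4.1) gives $\sum_{\nu\le L}r^2(\nu)\ll L^{d+1-\delta/2}$. Hence $\sigma^2<\infty$, and
$$\sum_{\nu>L}\alpha^2(\nu)\ll L^{-\delta/2}.\tag{4.4}$$

Now let $h(\nu)$ be real numbers with $h(\nu)\ll\alpha(\nu)e^{-\pi\nu^2/Y^2}$, and let $j\in\{0,d-1\}$. The same argument, with one integration by parts, gives
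$$\int_T^{2T}R^j\Big(\sum_\nu h(\nu)\cos(2\pi\nu R-\varphi)\Big)^2dR=\Big(\frac12\sum_\nu h^2(\nu)+O(T^{-1/2})\Big)\int_T^{2T}R^jdR.\tag{4.5}$$

### 4.2. The mean square of the tail

**Lemma 4.2.** *Under the assumptions of Lemma 4.1,*
$$\int_T^{2T}|P(R)-P_Y(R)|^2dR\ll T^d\Lambda^{-\delta/2}.$$

*Proof.* Let $z=t+iy$ with $y=T^{-2}$, and let $w=-1/z$. We use the formula
$$\int_0^\infty x^{d/4}J_{d/2}(2\pi\nu\sqrt x)e^{-sx}dx=(\pi\nu)^{d/2}s^{-d/2-1}e^{-\pi^2\nu^2/s}\qquad(\operatorname{Re}s>0)$$
with $s=-\pi iz$. Termwise integration gives
$$\int_0^\infty\big(P(\sqrt x)-P_Y(\sqrt x)\big)e^{\pi izx}dx=\frac{D(z)}{-\pi iz},$$
where
$$D(z)=\theta_Q(z)-\frac{(-iz)^{-d/2}}{\sqrt{\det Q}}\,\theta_*(w+iY^{-2}).\tag{4.6}$$
The constant term of $\theta_*$ accounts for the volume. By the transformation formula for $\theta_Q$, we also have
$$D(z)=\frac{(-iz)^{-d/2}}{\sqrt{\det Q}}\big(\theta_*(w)-\theta_*(w+iY^{-2})\big).\tag{4.7}$$

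By Plancherel's theorem and the symmetry $t\mapsto-t$,
$$\int_T^{2T}|P-P_Y|^2dR\ll\frac1T\int_0^\infty\frac{|D(t+iy)|^2}{|t+iy|^2}\,dt.\tag{4.8}$$
We must show that the last integral is $O(T^{d+1}\Lambda^{-\delta/2})$. We split it into three ranges.

*The range $0\le t\le\Lambda/T$.* Put $\lambda=T|z|$, so that $\lambda\le2\Lambda$ and $\operatorname{Im}w=\lambda^{-2}$. Then
$$\theta_*(w)-\theta_*(w+iY^{-2})\ll Y^{-2}\sum_\nu r(\nu)\nu^2e^{-\pi\nu^2/\lambda^2}\ll Y^{-2}\lambda^{d+2}.$$
By (4.7), the integrand is $\ll T^{d+2}\lambda^{d+2}Y^{-4}$. This range contributes $\ll T^{d+1}\Lambda^{d+3}Y^{-4}=T^{d+1}Y^{-3}$.

*The range $\Lambda/T\le t\le1$.* Cover it by dyadic intervals $[\lambda/T,2\lambda/T]$ with $\Lambda/2\le\lambda\le T/2$. On such an interval $t\ge2y$. The variable $u=-\operatorname{Re}w=t/|z|^2$ is monotonic, and
$$\frac45\le\frac{2T}{5\lambda}\le u\le\frac T\lambda,\qquad\Big|\frac{dt}{du}\Big|\asymp\frac{\lambda^2}{T^2},\qquad\operatorname{Im}w\ge(3\lambda)^{-2}.$$
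So both theta values in (4.7) are at most $\Theta_{Q^{-1}}(u,3\lambda)$ in modulus. By (4.1), the interval contributes
$$\ll\Big(\frac T\lambda\Big)^{d}\int_{2T/(5\lambda)}^{T/\lambda}\Theta_{Q^{-1}}^2(u,3\lambda)\,du\ll T^{d+1+\varepsilon}\lambda^{-\delta}.$$
Since $\Lambda$ is a fixed positive power of $T$, the sum over $\lambda$ is $\ll T^{d+1}\Lambda^{-\delta/2}$.

*The range $t\ge1$.* Here we use (4.6). Its second term is $O(Y^d)$, and so contributes $O(Y^{2d})$. By (4.2), its first term contributes
$$\ll\sum_{\tau=1,2,4,\dots}\tau^{-1}T^d(\tau T)^{1-\delta}\ll T^{d+1-\delta}.$$

The lemma now follows from (4.8). ∎

### 4.3. Proof of Lemma 4.1

By Lemma 4.2 and (4.3), there is $\delta_1>0$ such that
$$\int_T^{2T}|F(R)-F_Y(R)|^2dR\ll T^{1-\delta_1}.\tag{4.9}$$

Splitting the sum at $\nu=\sqrt Y$ and using (4.4), we find
$$\frac12\sum_\nu\alpha^2(\nu)e^{-2\pi\nu^2/Y^2}=\sigma^2+O(Y^{-\delta/4}).$$
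Apply (4.5) to $F_Y$ with $j=d-1$. By (4.9) and Cauchy's inequality, there is $0<\delta_2<1$ such that
$$\int_T^{2T}P^2(R)\,dR=\sigma^2\int_T^{2T}R^{d-1}dR+O(T^{d-\delta_2}).$$
Summation over dyadic intervals gives (C1).

Next fix $K$, and apply (4.5) to $F_Y-F^{(K)}$ with $j=0$. By (4.9),
$$\lim_{T\to\infty}\frac1T\int_T^{2T}|F-F^{(K)}|^2dR=\frac12\sum_{\nu>K}\alpha^2(\nu).$$
Summation over dyadic intervals and (4.4) give (C2).

Finally, let $\chi$ be a Haar-distributed character of the discrete additive group generated by the numbers $\nu$. By the Kronecker–Weyl theorem, the limiting distribution of $F^{(K)}$ is the law of
$$X_K=\sum_{\nu\le K}\alpha(\nu)\operatorname{Re}\big(e^{-i\varphi}\chi(\nu)\big).$$
The summands are orthogonal and have mean $0$. Hence $X_K$ converges in $L^2$ to a random variable $X_\infty$ with mean $0$ and variance $\sigma^2$. By (C2), for every bounded Lipschitz function $\psi$,
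$$\lim_{T\to\infty}\frac1T\int_1^T\psi(F(R))\,dR=\lim_{K\to\infty}\mathbb E\,\psi(X_K)=\mathbb E\,\psi(X_\infty).$$
This proves (C3). ∎

## 5. Proofs of Theorem 1 and Theorem 2

### 5.1. Proof of Theorem 1: the sufficiency of (1.2)

Assume (1.2). Then no three of the $a_i$ are commensurable, and the same is true of the $a_i^{-1}$. Any four such numbers can be arranged in two incommensurable pairs, and each pair gives an admissible block of type $(2,2)$.

If $d=4$, Lemma 3.2(a) therefore applies to $Q$ and to $Q^{-1}$. The assertion follows from Lemma 4.1.

Let $d=5$. By (1.2), there is a linearly independent triple among the $a_i^{-1}$. We can choose it so that the remaining two numbers are incommensurable. Indeed, if they are commensurable, exchange one of them with a suitable member of the triple, keeping the triple independent. The new remaining pair is incommensurable, since no three of the numbers are commensurable.

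The triple gives blocks $Q_0,Q_1$ of types $(1,1)$ and $(2,2)$, and the remaining pair gives a block of type $(2,2)$. Here $S=3=2+1/n_0$. So Lemma 3.2(b), applied to $Q^{-1}$, gives (4.1).

The $a_i$ themselves need not contain an independent triple, so (4.2) requires a different argument. We may suppose that $a_1/a_2$ is irrational. Write $\theta_i(z)=\sum_{m\in\mathbb Z}e^{\pi iza_im^2}$. Apply (3.2) and Lemma 3.1(a) to the block $a_1x_1^2+a_2x_2^2$. For $\tau\le\operatorname{Re}z\le2\tau$ and $\operatorname{Im}z\ge L^{-2}$, we get
$$\min_i|\theta_i(z)|^2\le|\theta_1(z)\theta_2(z)|\ll L(\tau L^2)^{1/4+\varepsilon}.$$
Let $Q^{(i)}$ be the quaternary form obtained from $Q$ by omitting $x_i$. Then, for $\tau\le t\le2\tau$,
$$\Theta_Q^2(t,L)\ll L(\tau L^2)^{1/4+\varepsilon}\sum_{i=1}^5\Theta^2_{Q^{(i)}}(t,L).$$
Lemma 3.2(a) applies to each $Q^{(i)}$. Hence
$$M_Q(\tau,L)\ll(\tau L^2)^{1/4+\varepsilon}\ll(\tau L)^{3/4}.$$
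This is (4.2), and Lemma 4.1 completes the proof.

### 5.2. Proof of Theorem 1: the necessity of (1.2)

Suppose that $k$ of the numbers $a_i^{-1}$ span a space of dimension $s<k/2$. Then $Q^{-1}[m]$ takes $O(L^{2s+d-k})=O(L^{d-1})$ distinct values up to $L^2$. Since $\sum_{\nu\le L}r(\nu)\gg L^d$ for large $L$, Cauchy's inequality gives
$$\sum_{\nu\le L}r^2(\nu)\gg L^{d+1}.$$
If $\sigma^2$ were finite, this sum would be $o(L^{d+1})$. Hence $\sigma^2=\infty$.

Let $W\ge0$ be a smooth function with compact support in $(1/2,1)$ and integral $1$. Fix a frequency $\nu_0$, and put
$$\psi(R)=T^{-1}W(R/T)R^{-(d-1)/2}\cos(2\pi\nu_0R-\varphi).$$
The function $x\mapsto\int_{\sqrt{Q[x]}}^\infty\psi(R)\,dR$ is smooth and has compact support in $\mathbb R^d$. Poisson's formula gives
$$\int_0^\infty P(R)\psi(R)\,dR=\frac1{\sqrt{\det Q}}\sum_\nu r(\nu)\nu^{-d/2}\int_0^\infty R^{d/2}J_{d/2}(2\pi\nu R)\psi(R)\,dR.$$

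For $\nu\ne\nu_0$ we have $|\nu\pm\nu_0|\gg_{\nu_0}\nu$. By the asymptotic expansion of $J_{d/2}$ and repeated integration by parts, the corresponding integral is $O_{\nu_0}((\nu T)^{-d-1})$. These terms contribute $o(1)$ as $T\to\infty$. The term $\nu=\nu_0$ contributes $\alpha(\nu_0)/2+o(1)$.

Therefore, for each fixed $K$,
$$0\le\frac1T\int W\Big(\frac RT\Big)|F-F^{(K)}|^2dR=\frac1T\int W\Big(\frac RT\Big)F^2dR-\frac12\sum_{\nu\le K}\alpha^2(\nu)+o(1).$$
The first term on the right is $\ll T^{-d}\int_0^TP^2(R)\,dR$. Since $K$ is arbitrary and $\sigma^2=\infty$, we obtain (1.3). ∎

### 5.3. Proof of Theorem 2

By (2.1), $Q^{-1}$ is a sum of admissible blocks of the same types as those of $Q$. Under either hypothesis, Lemma 3.2(b) applies to both $Q$ and $Q^{-1}$. This gives (4.1) and (4.2) for some $0<\delta<1$. Theorem 2 now follows from Lemma 4.1. ∎
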